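\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$ \vskip 2mm}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\f{{\mathcal F}}
\def\sL{{\sf L}}
\def\sm{{\sf m}}
\def\sv{{\sf v}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\centerline{\LARGE \bf The exact range of the law of large numbers for}
\vskip 2mm
\centerline{\LARGE \bf the occupancy scheme of multiplicative cascades}
\vskip 12mm

\noindent{\bf Summary. }{\small Throw $n$ balls into the nested boxes of a multiplicative cascade, and count the boxes of generation $k$ which receive $j$ balls. Bertoin proved a strong law of large numbers for this count when $k-a\ln n$ converges and $a$ is subcritical. We determine, for every $j$, how far towards criticality his formula remains valid. When $j$ exceeds the critical exponent of the cascade, it holds almost surely up to a distance $\Delta_k$ from the critical generation if and only if $\sum\Delta_k^{-3}<\infty$. With an explicit correction, it holds in probability as long as the count diverges. When $j$ equals the critical exponent, the test becomes $\sum (k\Delta_k)^{-1}<\infty$. No moment assumption is needed.}
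\vskip 4mm
\noindent{\bf A.M.S. Classification.} 60 F 15, 60 J 80.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Balls thrown at random into boxes form one of the basic models of discrete probability; see \cite{GHP} for a survey. Motivated by fragmentation chains, Bertoin \cite{Ber} introduced a version in which the boxes are nested and have random sizes.

Let $\pmb{\varrho}=(\varrho_i:i\in\N)$ be a random probability measure on $\N$, and attach an independent copy $\pmb{\varrho}(u)$ to each individual $u$ of the tree $\bigcup_{k\geq0}\N^k$. Masses are defined by $p_{\varnothing}=1$ and $p_{ui}=p_u\varrho_i(u)$, and individuals of mass zero are discarded. We write $|u|$ for the generation of $u$. The masses determine a random probability measure ${\bf P}$ on the infinite branches. Given ${\bf P}$, balls run along independent branches with law ${\bf P}$, so each of them visits the box $u$ with probability $p_u$. After $n$ balls, let $N^{(k)}_{n,j}$ be the number of boxes of generation $k$ visited by exactly $j$ balls, and $N^{(k)}_{n,j+}$ the number of those visited by at least $j$ balls. Throughout, $j\geq1$ is fixed. Put
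$$\sL(\theta)=\E\sum_i\varrho_i^\theta,\qquad \sm=-(\ln\sL)',\qquad \sv=(\ln \sL)'',\qquad \varphi(\theta)=\ln\sL(\theta)+\theta\sm(\theta),$$
and $\theta_*=\inf\{\theta>0:\sL(\theta)<\infty\}\leq1$. The function $\varphi$ decreases on $]\theta_*,\infty[$ and is positive exactly on an interval $]\theta_*,\theta^*[$, where $1<\theta^*\leq\infty$. Let $W(\theta)$ be the limit of the martingale $W^{(k)}(\theta)=\sL(\theta)^{-k}\sum_{|u|=k}p_u^\theta$. To a pair $(k,n)$ we associate the parameters $\theta$ and $\Delta$ given by
$$\sm(\theta)=k^{-1}\ln n,\qquad \Delta=k\varphi(\theta).$$
The main result of \cite{Ber}, its Theorem 1, can then be written as
\begin{equation}\label{lln}
N^{(k)}_{n,j}\ \sim\ G_j:=\frac{\Gamma(j-\theta)}{j!}\,\frac{\e^{\Delta}\,W(\theta)}{\sqrt{2\pi k\sv(\theta)}},\qquad N^{(k)}_{n,j+}\ \sim\ \frac j\theta\, G_j\qquad\hbox{a.s.}
\end{equation}
It is proved there when $k-a\ln n$ converges and $\theta$ has a limit in $]\theta_*,j\wedge\theta^*[$. The value $\theta=\theta^*$ corresponds to the critical generation $\ln n/\sm(\theta^*)$. Near that generation, $\Delta$ is to first order proportional to the distance from it.

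Joseph \cite{Jos} found the first order of the generation at which boxes with $j$ balls disappear, and showed that it undergoes a phase transition at $j=\theta^*$. Iksanov and Mallein \cite{IM} classified the almost sure regimes of the number of occupied boxes when $k$ is proportional to $\ln n$. They allow deviations of order $\sqrt{\ln n}$ and treat the transition at $\theta=j<\theta^*$, but their laws of large numbers involve $W$ only at a fixed subcritical parameter. Recently, Ma \cite{Ma} obtained limit laws for homogeneous fragmentations in the bounded time window where the last blocks of size $j$ disappear. For $j=\theta^*$ and $j>\theta^*$, this window corresponds to $\Delta=\frac12\ln k+O(1)$ and $\Delta=\frac32\ln k+O(1)$ respectively. These works leave aside the generations between that window and the range where $\Delta$ is of order $k$.

Our purpose is to fill this gap, and to find exactly where \eqref{lln} stops being true. The answer is as follows, where $(\Delta_k)$ is a nondecreasing sequence.
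\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
 & almost surely, uniformly on $\{\Delta\geq\Delta_k\}$ & in probability\\ \hline
$j>\theta^*$ & $\sum_k\Delta_k^{-3}<\infty$ & $\Delta-\frac32\ln k\to\infty$, with a factor $1-\frac{3\ln k}{2\Delta}$\\
$j=\theta^*$ & $\sum_k(k\Delta_k)^{-1}<\infty$ & $\Delta-\frac12\ln k\to\infty$
\end{tabular}
\end{center}
All four conditions are necessary and sufficient. For $j<\theta^*$, the condition is $(j-\theta)\sqrt k\to\infty$ in both senses; this easier case is close to \cite{IM} and is included for completeness. We do not consider the other endpoint $\theta\downarrow\theta_*$.

The problem amounts to counting the particles of a branching random walk at a sublinear distance from its minimum. For branching Brownian motion, Flath \cite{Fla} proved a weak law of large numbers for this count, and showed that it is not a strong law at distances $O(t^{1/3})$ at time $t$. Our weak law for $j>\theta^*$ is the counterpart of his theorem. We are not aware of an earlier necessary and sufficient condition for the strong law, even in the Brownian case. That the strong law fails because of exceptionally advanced particles is the mechanism found by A\"{\i}d\'ekon and Shi \cite{AS} and Hu \cite{Hu} for the critical additive martingale, and it is also the phenomenon behind \cite{Fla}. Related work includes \cite{Mad, Pain} on near-critical martingales and \cite{BCF} on almost sure localization of paths.

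Our approach is to subtract from the test function its mirror image in a suitable level. This hardly changes the count, but it produces a martingale which starts close to the derivative martingale and has small increments. No local limit theorem for conditioned random walks is then required. Section 2 gathers the tools, and the main results are stated and proved in Section 3. The proof of the key estimate is given in the Appendix.

\section{Preliminaries}

We always assume that the cascade is {\it non-lattice}: there are no $c>0$ and $r\in]0,1[$ such that, almost surely, all the positive $\varrho_i$ belong to $\{cr^l:l\in\Z\}$. This is the hypothesis of \cite{IM}, and it is needed for Lemma \ref{Big} below; only the case $c=1$ is explicitly excluded in \cite{Ber}. The letters $c$ and $C$ denote positive deterministic constants which may change from line to line. In almost sure statements, the bounds implicit in $O(\cdot)$ and $o(\cdot)$ may be random.

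\subsection{Concentration in the occupancy scheme}

Put $\Pi_j(w)=\sum_{l\geq j}\e^{-w}w^l/l!$ and
$$\bar\mu_j=\sum_{|u|=k}\Pi_j(np_u),\qquad \mu_j=\bar\mu_j-\bar\mu_{j+1},\qquad \tilde\mu_j=\E\big(N^{(k)}_{n,j+}\mid{\bf P}\big).$$

\begin{lemma}\label{occ}
{\rm (i)} As $n\to\infty$, $\tilde\mu_j/\bar\mu_j\to1$ uniformly in $k$ and ${\bf P}$.

\noindent{\rm (ii)} We have ${\rm Var}(N^{(k)}_{n,j+}\mid{\bf P})\leq\tilde\mu_j$. For every $C$, almost surely, for all large $k$ and all $n\leq\e^{Ck}$,
$$\big|N^{(k)}_{n,j+}-\tilde\mu_j\big|\leq k\sqrt{\tilde\mu_j}+k^2.$$
\end{lemma}

\proof (i) The probability that a binomial $(n,p)$ variable is at least $j$, and $\Pi_j(np)$, are the integrals over $[0,np]$ of the probability densities
$$\frac{n!}{(n-j)!\,n^j}\,\frac{w^{j-1}}{(j-1)!}\Big(1-\frac wn\Big)^{n-j}{\bf 1}_{\{w<n\}}\qquad\hbox{and}\qquad\frac{w^{j-1}}{(j-1)!}\,\e^{-w}.$$
The ratio of the densities tends to $1$ uniformly on bounded sets. Hence the ratio of the integrals tends to $1$ uniformly in $p\in]0,1]$.

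(ii) Given ${\bf P}$, the indicators summed in $N^{(k)}_{n,j+}$ are negatively associated, so they satisfy the variance and Chernoff bounds for independent variables \cite{DR}. By Bernstein's inequality, the displayed bound fails with probability at most $2\e^{-k^2/4}$. We sum over $n$ and $k$. \QED

\subsection{Multiplicative cascades at subcritical parameters}

We shall use the local limit theorem of Biggins \cite[Theorems 1, 2 and 4]{Big}, in the form of \cite[Lemma 4]{Ber}. Let $Z^{(k)}_\theta$ be the measure which gives mass $p_u^\theta\sL(\theta)^{-k}$ to the point $-\ln p_u-k\sm(\theta)$ for each $|u|=k$, and let $g_\theta$ be the centered Gaussian density with variance $\sv(\theta)$.

\begin{lemma}\label{Big}
Almost surely, $W^{(k)}\to W$ and
$$\sqrt k\,Z^{(k)}_\theta([y-\eta,y+\eta[)-2\eta W(\theta)g_\theta(y/\sqrt k)\to0,$$
uniformly in $y\in\R$, $\eta\leq1$ and $\theta$ in compact subsets of $]\theta_*,\theta^*[$. On this interval, $W$ is continuous and $\E W(\theta)=1$.
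\end{lemma}

It is also classical that $W$ almost surely has no zero in $]\theta_*,\theta^*[$. Indeed, a zero of $W$ is a zero of the corresponding function for every child of the root. The probability of a zero in a given compact interval is therefore $0$ or $1$. If it were $1$, bisection and continuity would give a deterministic $\theta$ with $W(\theta)=0$ a.s.

\subsection{Multiplicative cascades near the critical parameter}

Assume here that $\theta^*<\infty$. Put $c_0=-\ln\sL(\theta^*)=\theta^*\sm(\theta^*)>0$ and
$$V(u)=-\theta^*\ln p_u-c_0|u|,\qquad \psi(\beta)=\ln\sL(\beta\theta^*)+\beta c_0,\qquad \sigma^2=\psi''(1).$$
Then $V$ is a branching random walk with $\psi(1)=\psi'(1)=0$ and $\psi\geq0$. Its steps are at least $-c_0$, and since $\sum\varrho_i=1$,
\begin{equation}\label{bdd}
\sum_{|u|=1}\e^{-\beta V(u)}\leq\e^{\beta c_0}\qquad\hbox{whenever }\beta\theta^*\geq1.
\end{equation}
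Let $\f_s$ be generated by the masses up to generation $s$, and let $u_l$ be the ancestor of $u$ at generation $l$. We use the martingales
$$W_s=\sum_{|u|=s}\e^{-V(u)},\qquad D_s=\sum_{|u|=s}V(u)\e^{-V(u)}.$$
It is known that $D_s$ converges a.s. to a limit $D\in]0,\infty[$; see \cite{BK} and \cite[Appendix A]{Aid}. The moment conditions required there follow from \eqref{bdd}, and extinction is impossible.

The many-to-one formula reads
$$\E\sum_{|u|=s}\e^{-\beta V(u)-s\psi(\beta)}\Phi(V(u_1),\ldots,V(u_s))=\E_\beta\,\Phi(S_1,\ldots,S_s).$$
Under $\P_\beta$, $S$ is a non-lattice random walk with drift $-\psi'(\beta)$ and variance $\psi''(\beta)$, and it has exponential moments if $\beta\theta^*>1$. We drop the index when $\beta=1$. For $a,a'\geq0$, $y\in\R$ and $s\geq1$,
\begin{gather}
\P\big(\min_{l\leq s}S_l\geq-a\big)\leq C(1+a)s^{-1/2},\label{koz}\\
\P\big(\min_{l\leq s/4}S_l\geq-a,\ \min_{3s/4\leq l\leq s}S_l\geq S_s-a',\ S_s\in[y,y+1]\big)\leq C(1+a)(1+a')s^{-3/2}.\label{bal}
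\end{gather}
The first bound is Kozlov's \cite{Koz}, and holds for $-S$ as well. For the second, apply it to the first $\lfloor s/4\rfloor$ steps and to the reversed last $\lfloor s/4\rfloor$ steps; the sum of the other steps falls in a given unit interval with probability at most $Cs^{-1/2}$. By \eqref{bal} and the strong Markov property, the mean number of visits to $[l,l+1]$ before entering $]-\infty,0[$ is at most $C(1+l)^2$, whatever the starting point. Hence, for every $\alpha>0$,
\begin{equation}\label{green}
\sup_{y\geq0}\ \sum_{s\geq0}\E\big(\e^{-\alpha(y+S_s)};\ y+\min_{l\leq s}S_l\geq0\big)<\infty.
\end{equation}

Let ${\cal C}$ be the set of continuous $f:\R\to\R_+$ such that $f(y)\leq C(1\wedge\e^{-\alpha y})$ for some $\alpha>1$, and put
$$Z_{k,x}(f)=\sum_{|u|=k}f(V(u)-x),\qquad \Omega_A=\{\inf_uV(u)\geq-A\}.$$
The maximal inequality for $(W_s)$ gives $\P(\Omega_A)\geq1-\e^{-A}$. Constants in expectations restricted to $\Omega_A$ may depend on $A$.

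\begin{lemma}\label{mom}
{\rm (i)} $\E(W_s;\Omega_A)\leq Cs^{-1/2}$. In particular $W_s\to0$ a.s.

\noindent{\rm (ii)} For $f\in{\cal C}$ and $x\geq0$, $\E(Z_{k,x}(f);\Omega_A)\leq C(1+x)\e^xk^{-3/2}$.

\noindent{\rm (iii)} For large $y$, $\P(\exists u:\ |u|\leq y^2,\ V(u)\leq-y)\geq c\,\e^{-y}$.
\end{lemma}

\proof The many-to-one formula reduces (i) to \eqref{koz}. It reduces (ii) to \eqref{bal}, since $\e^yf(y)\leq C\e^{-c|y|}$. For (iii), let ${\cal N}$ count the individuals of generation at most $y^2$ which are the first of their line to be at or below $-y$. The steps being at least $-c_0$,
$$\e^{-y}\geq\E{\cal N}\geq\e^{-y-c_0}\P(S_{\lfloor y^2\rfloor}\leq-y)\geq c\,\e^{-y}.$$
The mean contribution of the subtree rooted at $v$ is at most $\e^{-y-V(v)}$. Grouping pairs according to their last common ancestor $w$, we get from \eqref{bdd} and \eqref{green}
$$\E\,{\cal N}({\cal N}-1)\leq C\,\E\sum_w\e^{-2(y+V(w))}{\bf 1}_{\{\min_{l\leq|w|}V(w_l)>-y\}}\leq C\e^{-y}.$$
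We conclude with $\P({\cal N}>0)\geq(\E{\cal N})^2/\E{\cal N}^2$. \QED

To a pair $(k,n)$ we now also associate $x=\theta^*\ln n-c_0k$ and $\beta=\theta/\theta^*$. Then
\begin{equation}\label{dict}
np_u=\e^{(x-V(u))/\theta^*},\qquad x=-k\psi'(\beta),\qquad \Delta=\beta x+k\psi(\beta),\qquad\partial_x\Delta=\beta.
\end{equation}
We let $n$ take real values when convenient, and regard these quantities, as well as $\bar\mu_j$, $\mu_j$ and $G_j$, as functions of $(k,x)$. Note that $\beta x\leq\Delta\leq x$ for $x>0$. When $x=o(k)$, we have $1-\beta\sim x/(\sigma^2k)$ and $x-\Delta=O(x^2/k)$. Finally, set
$$F(k,x)=\frac{\e^\Delta W(\theta)}{\sqrt{2\pi k\psi''(\beta)}},\qquad J_\beta(f)=\int_\R\e^{\beta y}f(y)\,\dd y,\qquad \ell_k=k^{1/2-\delta}\quad\hbox{with }\delta=10^{-3}.$$
The next statement is our key estimate.

\begin{proposition}\label{key} {\rm (near-critical behavior)} There is $\eta_0>0$ such that the following holds for every $f\in{\cal C}$, as $k\to\infty$.

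\noindent{\rm (i)} Almost surely, $W(\beta\theta^*)\sim2(1-\beta)D$ as $\beta\uparrow1$, and uniformly for $\ell_k\leq x\leq\eta_0k$,
\begin{equation}\label{prof}
Z_{k,x}(f)=F(k,x)\big(J_\beta(f)+o(1)\big).
\end{equation}
{\rm (ii)} Let $\lambda_i>0$ satisfy $\sum1/\lambda_i<\infty$, and write $i=\lfloor\log_2k\rfloor$. Almost surely, \eqref{prof} holds uniformly for $(k\lambda_i/2)^{1/3}\leq x\leq\ell_k$. Moreover, uniformly for $3\ln k\leq x\leq\ell_k$,
$$\e^{-x}Z_{k,x}(f)=O(xk^{-3/2})+o(\lambda_ik^{-1/2}x^{-2}).$$
{\rm (iii)} Let $x=x_k\leq\ell_k$. If $x-\frac32\ln k\to\infty$, then in probability
$$Z_{k,x}(f)=\Big(1-\frac{3\ln k}{2x}\Big)F(k,x)\big(J_\beta(f)+o(1)\big).$$
If $x-\frac32\ln k$ is bounded from above, then $Z_{k,x}(f)$ is tight.
\end{proposition}

The first assertion in (i) was proved by Madaule \cite{Mad} in the sense of convergence in probability. It implies that, almost surely,
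\begin{equation}\label{Fas}
F(k,x)\sim\frac{2D(1-\beta)\e^\Delta}{\sigma\sqrt{2\pi k}}\quad\hbox{if }0<x=o(k),\qquad F(k,x)\sim\frac{2Dx\e^x}{\sigma^3\sqrt{2\pi}\,k^{3/2}}\quad\hbox{if }0<x\leq\ell_k.
\end{equation}

\section{Asymptotic regimes}

\subsection{Main results}

Fix $\theta_0\in]\theta_*,j\wedge\theta^*[$, and call a pair $(k,n)$ {\it admissible} if $\theta_0\leq\theta<j\wedge\theta^*$. In the statements below, $R_j$ stands for either of the two ratios
$$\frac{N^{(k)}_{n,j}}{G_j}\qquad\hbox{and}\qquad\frac{\theta N^{(k)}_{n,j+}}{jG_j},$$
so that \eqref{lln} reads $R_j\to1$. We begin with the subcritical range, where the argument is essentially that of \cite{Ber, IM}. Put ${\cal M}(\tau)=\int_0^\infty\e^{-y-y^2/2\tau^2}\dd y$. This function increases from $0$ to $1$ on $]0,\infty[$.

\begin{proposition}\label{sub}
Let $\Theta\subset]\theta_*,\theta^*[$ be compact. Almost surely, as $k\to\infty$,
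$$R_j-{\cal M}\big((j-\theta)\sqrt{k\sv(\theta)}\big)\to0$$
uniformly over the pairs with $\theta\in\Theta$ and $\theta<j$. In particular, if $j<\theta^*$, then \eqref{lln} holds along a sequence of admissible pairs if and only if $(j-\theta)\sqrt k\to\infty$.
\end{proposition}

\proof We have $\bar\mu_j=\e^\Delta\int h\,\dd Z^{(k)}_\theta$ with $h(y)=\e^{\theta y}\Pi_j(\e^{-y})$. An integration by parts gives
\begin{equation}\label{gam}
\int_\R\e^{\theta y}\Pi_j(\e^{-y})\,\dd y=\frac j\theta\,\frac{\Gamma(j-\theta)}{j!}.
\end{equation}
Since $|h'|\leq jh$, we may cut $\R$ into short intervals on which $h$ is nearly constant in ratio. Lemma \ref{Big} then yields
$$\frac{\theta\bar\mu_j}{jG_j}=\frac{\int h(y)\e^{-y^2/2k\sv(\theta)}\dd y}{\int h(y)\dd y}+o(1).$$
The right side tends to $1$ if $j-\theta$ stays away from $0$. If $\theta\to j$, then $\int h\to\infty$, while $h(y)-{\bf 1}_{\{y>0\}}\e^{-(j-\theta)y}/j!$ remains bounded in $L^1$. In both cases the right side is ${\cal M}+o(1)$, where ${\cal M}$ is evaluated as in the statement. For $j+1$ we get $\bar\mu_{j+1}\sim\frac{j+1}\theta G_{j+1}=\frac{j-\theta}\theta G_j$. Since $(j-\theta)(1-{\cal M})\to0$, it follows that $\mu_j=({\cal M}+o(1))G_j$. As $G_j$ grows exponentially, Lemma \ref{occ} completes the proof. \QED

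We now come to the strong law up to the critical generation.

\begin{theorem}\label{T1}
Assume that $j\geq\theta^*$. Let $(\Delta_k)$ be a positive nondecreasing sequence, and put
$$\Sigma=\sum_k\frac1{\Delta_k^{3}}\quad\hbox{if }j>\theta^*,\qquad\qquad\Sigma=\sum_k\frac1{k\Delta_k}\quad\hbox{if }j=\theta^*.$$
Consider the admissible pairs $(k,n)$ such that $k\varphi(\theta)\geq\Delta_k$, and let $k\to\infty$.

\noindent{\rm (i)} If $\Sigma<\infty$, then almost surely $R_j\to1$, uniformly over these pairs.

\noindent{\rm (ii)} If $\Sigma=\infty$, then almost surely $\limsup R_j=\infty$ along these pairs.
\end{theorem}

\noindent{\bf Proof of (i):}\hskip10pt We work on an event of probability one on which the estimates above hold, along an arbitrary sequence of pairs. By Proposition \ref{sub} we may assume that $\theta\to\theta^*$, that is $x=o(k)$. Put
$$\lambda_i=2^{-i}\Delta_{2^i}^3\quad\hbox{if }j>\theta^*,\qquad\qquad\lambda_i=\Delta_{2^i}\quad\hbox{if }j=\theta^*.$$
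By monotonicity, $\sum1/\lambda_i<\infty$ and $\Delta_k/\ln k\to\infty$. Thus $G_j/k^2\to\infty$ by \eqref{Fas}, and Lemma \ref{occ} reduces the claim to
\begin{equation}\label{goal}
\bar\mu_j=\Big(\frac j\theta+o(1)\Big)G_j,\qquad\bar\mu_{j+1}=\Big(\frac{j-\theta}\theta+o(1)\Big)G_j.
\end{equation}
For an integer $l>\theta^*$, the function $f_l(y)=\Pi_l(\e^{-y/\theta^*})$ belongs to ${\cal C}$. By \eqref{dict} and \eqref{gam},
\begin{equation}\label{trans}
\bar\mu_l=Z_{k,x}(f_l),\qquad F(k,x)J_\beta(f_l)=\frac l\theta\,G_l,\qquad G_l=\theta^*\,\frac{\Gamma(l-\theta)}{l!}\,F(k,x).
\end{equation}
If $j>\theta^*$, then $x\geq\Delta_k\geq(k\lambda_i/2)^{1/3}$, and \eqref{goal} follows from Proposition \ref{key}(i) and (ii).

Now let $j=\theta^*$. Then $\Gamma(j-\theta)\sim1/(\theta^*(1-\beta))$, so
\begin{equation}\label{Gcrit}
G_j\sim\frac{2D\e^\Delta}{j!\,\sigma\sqrt{2\pi k}},
\end{equation}
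and \eqref{goal} means that $\mu_j\sim G_j$ and $\bar\mu_{j+1}=o(G_j)$. Differentiation in $x$ shows that, for $x<x_1$,
\begin{equation}\label{ode}
\e^{-x}\mu_j(k,x)=\e^{-x_1}\mu_j(k,x_1)+\frac{j+1}j\int_x^{x_1}\e^{-x'}\mu_{j+1}(k,x')\,\dd x'.
\end{equation}

Suppose first that $x\geq\ell_k$. Then $\bar\mu_{j+1}=O(F)=o(G_j)$. Take $x_1=\eta k$ with $\eta$ small and fixed, and let $\theta_1$, $\Delta^{(1)}$ be the corresponding parameters. We have $\mu_j(k,x_1)\leq\sum(np_u)^{\theta_1}=\e^{\Delta^{(1)}}W^{(k)}(\theta_1)$. So the first term in \eqref{ode} is $O(\e^{-ck})$, whereas $\Delta-x=o(k)$. By Proposition \ref{key}(i) and \eqref{trans}, the second term is, up to a factor which tends to $1$ as $k\to\infty$ and then $\eta\to0$,
$$\frac{2D}{j!\,\sigma\sqrt{2\pi k}}\int_x^{x_1}(1-\beta')\e^{\Delta'-x'}\dd x'=\frac{2D}{j!\,\sigma\sqrt{2\pi k}}\big(\e^{\Delta-x}-\e^{\Delta^{(1)}-x_1}\big).$$
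Here $\beta'$ and $\Delta'$ correspond to $x'$, and we used $\partial_x\Delta=\beta$. Hence $\mu_j\sim G_j$.

Suppose next that $x<\ell_k$. Since $x\geq\lambda_i$ and $x\geq3\ln k$, Proposition \ref{key}(ii) gives
\begin{equation}\label{small}
\e^{-x}\bar\mu_{j+1}(k,x)+\int_x^{\ell_k}\e^{-x'}\bar\mu_{j+1}(k,x')\,\dd x'=o(k^{-1/2}).
\end{equation}
By \eqref{Gcrit}, $\e^{-x}G_j(k,x)$ and $\e^{-\ell_k}G_j(k,\ell_k)$ are equivalent, and of order $k^{-1/2}$. We conclude by \eqref{ode} with $x_1=\ell_k$ and the previous case. \QED

\noindent{\bf Proof of (ii):}\hskip10pt We look for exceptionally low individuals whose descendants alone exceed $G_j$. Write $T=8^i$ and set
\begin{align*}
\lambda_i&=1\vee(\Delta_{8T}^3/T),& x_i&=2(T\lambda_i)^{1/3}&&\hbox{if }j>\theta^*,\\
\lambda_i&=i\vee\Delta_{8T},& x_i&=20\lambda_i&&\hbox{if }j=\theta^*.
\end{align*}
Cauchy's condensation test, applied twice in the second case, shows that $\sum1/\lambda_i=\infty$. The sum still diverges over the indices such that $\lambda_i\leq i^2$, and we keep only those. Fix $\Lambda\geq1$ and put $b=\frac12\ln T-\ln(\Lambda\lambda_i)$. The deterministic constants below do not depend on $\Lambda$.

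By Proposition \ref{key}(i), almost surely for large $r$,
\begin{equation}\label{low}
{\rm Card}\{|v|=r:V(v)\in[y,y+1[\}\geq cD\e^y/r\qquad\hbox{for all }y\in[\sqrt r/2,3\sqrt r].
\end{equation}
So there is $c_1>0$ such that the event ${\cal A}_r$ that \eqref{low} holds with $c_1$ in place of $cD$ has probability at least $1/2$ for large $r$.

Let ${\cal U}$ be the set of individuals $w$ of generation $T$ with $\sqrt T\leq V(w)\leq2\sqrt T$. Let ${\cal B}_i$ be the event that some descendant of ${\cal U}$ of generation at most $5T$ lies at or below $b$, and that the subtree of the first one satisfies ${\cal A}_r$ with $r=\lceil x_i^2\rceil$. Here ``first'' refers to the generation and then to the lexicographic order. For large $i$ we have $r\leq T$, so ${\cal B}_i\in\f_{8T}$. By Lemma \ref{mom}(iii), the branching property and \eqref{low}, almost surely for large $i$,
$$\P({\cal B}_i\mid\f_T)\geq\frac12\Big(1-\exp\Big(-c\,\e^b\sum_{w\in{\cal U}}\e^{-V(w)}\Big)\Big)\geq\frac12\big(1-\e^{-cD/(\Lambda\lambda_i)}\big).$$
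By L\'evy's conditional Borel--Cantelli lemma, infinitely many ${\cal B}_i$ occur almost surely.

On ${\cal B}_i$ with $i$ large, call $u$ this first individual, so that $b-c_0\leq V(u)\leq b$. Take $k=|u|+r\in[T,6T]$ and the least $n$ for which $x\geq x_i$. Then $x=x_i+o(1)$ and $6\ln k\leq x\leq\ell_k$. The pair $(k,n)$ is admissible, and $\Delta=x+o(1)\geq\Delta_k$. Moreover $x-V(u)\in[\sqrt r/2,2\sqrt r]$. A box with $np_v\leq1$ receives exactly $j$ balls with probability at least $c(np_v)^j$, so
$$\E(N^{(k)}_{n,j}\mid{\bf P})\geq c\sum_{|v|=k,\ V(v)\geq x}\e^{-(j/\theta^*)(V(v)-x)}.$$
We keep only the descendants of $u$ and use ${\cal A}_r$, on one unit interval if $j>\theta^*$ and on $\lfloor\sqrt r\rfloor$ of them if $j=\theta^*$. The right side is then at least
$$c\,\e^{x-b}x^{-2}\geq c\Lambda x\e^xk^{-3/2}\quad\hbox{if }j>\theta^*,\qquad c\,\e^{x-b}x^{-1}\geq c\Lambda\e^xk^{-1/2}\quad\hbox{if }j=\theta^*.$$
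In both cases this is at least $c\Lambda G_j/D$, by \eqref{Fas}, \eqref{trans} and \eqref{Gcrit}. On the other hand, $\tilde\mu_{j+1}\leq\tilde\mu_j\leq\sum(np_v)^{\theta^*}=\e^xW_k$. By Lemma \ref{occ}(ii), $N^{(k)}_{n,j}$ differs from its conditional mean by $O(k\e^{x/2})=o(G_j)$. Thus $\limsup R_j\geq c\Lambda/D$ for both ratios, and $\Lambda$ is arbitrary. \QED

In probability, one can go all the way to the last generations where the count is large.

\begin{theorem}\label{T2}
Consider a sequence of admissible pairs with $k\to\infty$.

\noindent{\rm (i)} If $j>\theta^*$ and $\Delta-\frac32\ln k\to\infty$, then
$$\Big(1-\frac{3\ln k}{2\Delta}\Big)^{-1}R_j\to1\qquad\hbox{in probability.}$$
{\rm (ii)} If $j=\theta^*$ and $\Delta-\frac12\ln k\to\infty$, then $R_j\to1$ in probability.

\noindent In either case, if the difference in question is bounded from above instead, then $N^{(k)}_{n,j+}$ is tight.
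\end{theorem}

\proof If $x\geq\ell_k$, then $\Delta\geq c\ell_k$ and Theorem \ref{T1}(i) applies. Passing to subsequences, we may thus assume that $x\leq\ell_k$, and then $\Delta=x+o(1)$.

In case (i), Proposition \ref{key}(iii) and \eqref{trans} give \eqref{goal} in probability, with $G_j$ multiplied by the stated factor. In case (ii), Lemma \ref{mom}(ii) shows that the left side of \eqref{small} has expectation $O(\ell_k^2k^{-3/2})$ on $\Omega_A$. So \eqref{small} holds in probability, and \eqref{goal} follows from it as before. In both cases the normalization tends to infinity, by \eqref{Fas} and \eqref{Gcrit}. We conclude by Lemma \ref{occ} and Chebyshev's inequality.

For the last assertion it is enough that $\bar\mu_j$ be tight. This follows from Proposition \ref{key}(iii) if $j>\theta^*$. If $j=\theta^*$, it follows from $\bar\mu_j\leq\e^xW_k$ and Lemma \ref{mom}(i). \QED

\subsection{Interpretation in terms of homogeneous fragmentations}

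Grouping the balls $1,\ldots,n$ according to their box at generation $k$ defines a homogeneous fragmentation chain \cite[Section 3.2]{Ber}, in which $N^{(k)}_{n,j}$ is the number of blocks of size $j$ at time $k$. For $j\geq\theta^*$, Theorem \ref{T2} describes this number up to the window in which such blocks disappear, which is the window studied by Ma \cite{Ma} in continuous time. Theorem \ref{T1} shows that the number loses its almost sure regularity well before that window.

\vskip 2mm
\noindent{\bf Example :} Let $\pmb\varrho$ have the Poisson--Dirichlet law ${\rm PD}(1)$. Then $\sL(\theta)=1/\theta$ and $\theta^*=\e$, so $\theta=k/\ln n$ and
$$G_j=\frac{\Gamma(j-\theta)}{j!}\,\frac{\theta W(\theta)}{\sqrt{2\pi k}}\Big(\frac{\e\ln n}k\Big)^k.$$
Let $j\geq3$. The equivalence $N^{(k)}_{n,j}\sim G_j$ holds almost surely and uniformly on
$$\theta_0\ln n\leq k\leq\e\ln n-(\ln n)^{1/3}(\ln\ln n)^a$$
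if and only if $a>1/3$. The corrected equivalence holds in probability for $k\geq\theta_0\ln n$ as soon as $\e\ln n-\frac32\ln\ln n-k\to\infty$.

\section*{Appendix : Proof of the near-critical behavior}

We first establish estimates for martingales and for smooth test functions, and then prove the three parts of Proposition \ref{key}. Throughout, we write
$$i=\lfloor\log_2k\rfloor,\qquad s_0=2^{\lfloor i/20\rfloor},\qquad s_1=2^{i-1}.$$

\subsection*{A.1 Martingale estimates}

Fix $\gamma\in[3/4,1[$ with $\gamma\theta^*\geq1$, and put $\eps_0=(1-\gamma)/2$ and $\omega(y)=\e^{-y+2\eps_0|y|}$. Define
$$Q_s(b)=\sum_{|u|=s}\omega(V(u)-b)^2,\qquad{\cal E}(s,b)=\sum_{l\geq s}Q_l(b),$$
$$I_s(\Phi)=\sum_{|u|=s}\Phi(V(u))-\E\Big(\sum_{|u|=s}\Phi(V(u))\,\Big|\,\f_{s-1}\Big).$$

\begin{lemma}\label{azu}
Let $\Phi_s$ be deterministic functions with $|\Phi_s|\leq a_s\,\omega(\cdot-b)$. Then we have $\E(I_s(\Phi_s)^2\mid\f_{s-1})\leq Ca_s^2Q_{s-1}(b)$. For $\xi,q>0$, with both sums taken over the same finite interval,
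$$\P\Big(\Big|\sum_sI_s(\Phi_s)\Big|\geq\xi,\ \sum_sa_s^2Q_{s-1}(b)\leq q\Big)\leq2\e^{-c\xi^2/q}.$$
\end{lemma}

\proof We have $\omega(y+y')\leq\omega(y)\omega(y')$, and $\sum_{|u|=1}\omega(V(u))\leq C$ by \eqref{bdd}. Given $\f_{s-1}$, $I_s(\Phi_s)$ is therefore a sum of independent centered variables, indexed by $|u|=s-1$ and bounded by $Ca_s\omega(V(u)-b)$. This gives the first claim. By Hoeffding's lemma, $\exp(t\sum I_s(\Phi_s)-Ct^2\sum a_s^2Q_{s-1}(b))$ is a supermartingale for every real $t$, which gives the second. \QED

Next, let $\omega_0(y)=\e^{-y}(1+y^+)^{-3}$ and $Y_s=\sum_{|u|=s}\omega_0(V(u)-\frac32\ln s)$. The arguments in the following lemma are of a type familiar from \cite{Aid, AS}.

\begin{lemma}\label{ener}
{\rm (i)} For $s\geq1$ and $b\in\R$, $\E(1\wedge{\cal E}(s,b);\Omega_A)\leq C\e^bs^{-1/2}$.

\noindent{\rm (ii)} With $\kappa=15/16$, $\sup_{s\geq2}\E(Y_s^\kappa;\Omega_A)<\infty$.
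\end{lemma}

\proof (i) Let $P=\P(\min_{l\leq s}S_l\geq-A)$. On each line of descent, consider the first individual of generation at least $s$ which lies below $b$. By the many-to-one formula, the probability that $\Omega_A$ occurs and that there is such an individual is at most $\e^bP$. The expectation of ${\cal E}(s,b)$ on the rest of $\Omega_A$ is at most
$$\e^b\sum_{l\geq s}\E\big(\e^{-(2\gamma-1)(S_l-b)};\ \min_{l'\leq s}S_{l'}\geq-A,\ \min_{s\leq l'\leq l}S_{l'}\geq b\big)\leq C\e^bP,$$
by \eqref{green}. It remains to apply \eqref{koz}.

(ii) Put $b=\frac32\ln s$, and keep only the individuals whose line stays above $-A$. We sort those of generation $s$ according to the minimum of $V(u_l)$ over $s/2\leq l\leq s$. By \eqref{bal}, those for which it is at least $b$ contribute in mean at most $C\e^bs^{-3/2}\sum_{y\geq0}(1+y)^{-2}\leq C$.

For each of the others, the minimum is first attained at an ancestor $w$ of some generation $l$, and $V(w)\in[b-d,b-d+1[$ for some integer $d\geq1$. By \eqref{bal}, the mean number of individuals $w$ of generation $l$ which lie in this interval, and achieve the minimum of their line over $[s/2,l]$, is at most
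$$C\e^{-d}\big(1+{\bf 1}_{\{l<3s/4\}}\ln s\big).$$
Here we take $a'=0$ if $l\geq3s/4$, and $a'=b+A$ otherwise. Given $\f_l$, the descendants of $w$ whose line does not go below $V(w)$ contribute in mean at most
$$C\e^d\sum_{y\geq0}\frac{1+y}{(1+s-l)^{3/2}}\big(1+(y-d)^+\big)^{-3}\leq\frac{C\e^dd^2}{(1+s-l)^{3/2}}.$$
The subadditivity of $y\mapsto y^\kappa$ and the conditional Jensen inequality yield
$$\E(Y_s^\kappa;\Omega_A)\leq C+C\sum_{d\geq1}\e^{-d}(\e^dd^2)^\kappa\sum_{s/2\leq l\leq s}\frac{1+{\bf 1}_{\{l<3s/4\}}\ln s}{(1+s-l)^{3\kappa/2}}.$$
This is bounded because $2/3<\kappa<1$. \QED

For $|t|\leq\eps_0$, write $\psi_t=\psi(1-t)$, $m_t=-\psi'(1-t)$, $v_t=\psi''(1-t)$, and
$$B_t(s,y)=\e^{-(1-t)y-s\psi_t},\qquad\Xi_s=\sup_{|t|\leq\eps_0}\sum_{|u|=s}B_t(s,V(u))\big(s^2+V(u)^2\big).$$
We have $\partial_tB_t=(y-sm_t)B_t$. Bounding the supremum by the value at $0$ plus the integral of the absolute derivative, we get $\E\,\Xi_s\leq Cs^3$ from the many-to-one formula. Together with Lemmas \ref{mom}(i) and \ref{ener}(i) and the Borel--Cantelli lemma, this shows that almost surely
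\begin{equation}\label{as}
\Xi_s\leq s^5\ \hbox{ for large $s$},\qquad{\cal E}(s,0)\vee W_s\leq s^{-1/3}\ \hbox{ for large $s\in\{2,4,8,\ldots\}$}.
\end{equation}

\subsection*{A.2 Test functions}

As in Stone \cite{St}, we use the space ${\cal H}$ of real functions $h$ whose Fourier transform $\hat h$ is smooth with compact support. Take a nonzero $\chi\in{\cal H}$ and put $h_0=\chi^2*\e^{-\sqrt{|\cdot|}}$. Then $h_0\in{\cal H}$ and $h_0(y)\geq c\,\e^{-\sqrt{|y|}}$.

Suppose that positive measures $\nu_l$ satisfy $\nu_l(h)\to\int h$ for $h=y^2h_0$, $h_0\cos(ty)$ and $h_0\sin(ty)$, for all rational $t$. These are countably many elements of ${\cal H}$. The measures $h_0\nu_l$ are then tight, and converge weakly to $h_0(y)\dd y$. Consequently,
\begin{equation}\label{ext}
\nu_l(\phi_l)\to\int\phi\quad\hbox{if $\phi_l\to\phi$ locally uniformly, $\phi$ is continuous and $|\phi_l(y)|\leq C\e^{-c|y|}$.}
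\end{equation}

Fix $h\in{\cal H}$. For $|t|\leq\eps_0$ and $r\geq0$, let $\rho=\sqrt{r+1}$, and let $g_r^t$ be the centered Gaussian density with variance $v_t\rho^2$. Put
$$q^t_r(w)=\E_{1-t}\,h(w+S_r-rm_t),\qquad e^t_r=q^t_r-\hat h(0)g^t_r,\qquad\hbox{where }\hat h(0)=\int h.$$

\begin{lemma}\label{four}
For all integers $d,m\geq0$, uniformly in $t$, $r$ and $w$, the $d$-th derivatives satisfy
$$|(e_r^t)^{(d)}(w)|\leq C\rho^{-2-d}(1+|w|/\rho)^{-m},\qquad|(q_r^t)^{(d)}(w)|\leq C\rho^{-1-d}(1+|w|/\rho)^{-m}.$$
Moreover $|e_r^t(0)|\leq C\rho^{-3}$.
\end{lemma}

\proof Let $\phi_t$ be the characteristic function of $S_1-m_t$ under $\P_{1-t}$. Fourier inversion gives
$$(e_r^t)^{(d)}(w)=\frac{\rho^{-1-d}}{2\pi}\int\e^{{\rm i}\xi w/\rho}({\rm i}\xi)^dA(\xi)\,\dd\xi,\qquad A(\xi)=\hat h(\xi/\rho)\phi_t(\xi/\rho)^r-\hat h(0)\e^{-v_t\xi^2/2}.$$
We claim that $A$ and its first $m$ derivatives are $O(\rho^{-1}\e^{-c\xi^2})$. For $|\xi|\leq\eta\rho$ with $\eta$ small, this follows from the Taylor expansions of $\hat h$ and $\ln\phi_t$. On the rest of the support of $\hat h(\cdot/\rho)$, we have $|\phi_t(\xi/\rho)|\leq\e^{-c}$ by the non-lattice assumption and compactness, and the claim follows again. Outside that support only the Gaussian term remains. Integrating by parts $m$ times gives the first bound, which implies the second. Finally, the term of order $\rho^{-1}$ in the expansion of $A$ is odd in $\xi$. Hence $A(\xi)+A(-\xi)=O(\rho^{-2}\e^{-c\xi^2})$, which gives the last bound. \QED

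\subsection*{A.3 Proof of Proposition \ref{key}(i)}

For $0<\eps\leq\eps_0$ and $t=\pm\eps$, Taylor's formula gives
$$\psi_t\geq c\eps^2,\quad c\leq m_t/t\leq C,\quad|\psi_\eps-\psi_{-\eps}|\leq C\eps^3,\quad|m_\eps+m_{-\eps}|\leq C\eps^2,\quad|v_\eps-v_{-\eps}|\leq C\eps.$$
It follows that
\begin{equation}\label{Bb}
B_t(s,y)\leq\omega(y)\e^{-\eps_0|y|-cs\eps^2},\qquad|B_\eps(s,y)-B_{-\eps}(s,y)|\leq C\eps\,\omega(y).
\end{equation}

\noindent{\it Step 1: the additive martingales.} Consider the martingales
$$U_s(\eps)=\frac1{2\eps}\sum_{|u|=s}(B_\eps-B_{-\eps})(s,V(u)),$$
extended by continuity as $U_s(0)=D_s$. By \eqref{Bb} and Lemma \ref{azu},
$$\P\big(|U_{2s}(\eps)-U_s(\eps)|\geq s^{-1/10},\ {\cal E}(s,0)\leq s^{-1/3}\big)\leq2\exp(-cs^{2/15}).$$
We apply this on a grid of mesh $s^{-6}$, and note that $|\partial_\eps U_s|\leq C\Xi_s$. By \eqref{as}, almost surely $\sup_\eps|U_{2s}-U_s|=O(s^{-1/10})$ along the powers of two. Along that sequence, $U_s$ thus converges uniformly on $[0,\eps_0]$ to a continuous function $U$, with $U(0)=D$. On $\Omega_A$ we have $\sum_{|u|=s}B_{-\eps}(s,V(u))\leq\e^{\eps A}W_s\to0$. Hence
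$$W((1-\eps)\theta^*)=2\eps U(\eps).$$
This proves the first assertion, and shows that $U$ is positive on $[0,\eps_0]$.

\vskip 2mm
\noindent{\it Step 2: reflection.} Put $\eta_0=m_{\eps_0}/2$. Let $x\in[\ell_k,2\eta_0k]$ be an integer, and write $\beta=1-\eps$. Then $x=km_\eps$ and $ck^{-1/2-\delta}\leq\eps\leq\eps_0$. For $t=\pm\eps$ and $s\leq k$, define
$$\kappa_t(s,y)=\sqrt{2\pi kv_t}\;q^t_{k-s}(y-sm_t),\qquad M_s=\frac1{2\eps}\sum_{|u|=s}(B_\eps\kappa_\eps-B_{-\eps}\kappa_{-\eps})(s,V(u)).$$
By the many-to-one formula, $(M_s)_{s\leq k}$ is a martingale. We claim that
\begin{equation}\label{Kb}
|B_\eps\kappa_\eps-B_{-\eps}\kappa_{-\eps}|(s,y)\leq C\eps k^{4\delta}\omega(y).
\end{equation}
Write $r=k-s$, and suppose first that $r\geq k^{1-3\delta}$. By Lemma \ref{four},
$$\kappa_t(s,y)=\hat h(0)\frac{\sqrt k}\rho\exp\Big(-\frac{(y-sm_t)^2}{2v_t\rho^2}\Big)+O(\sqrt k\,\rho^{-2}),\qquad\sqrt k\,\rho^{-2}\leq C\eps k^{4\delta}.$$
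The function $\e^{-w^2/2v}$ is even in $w$ and Lipschitz in $(w,v)$. We compare $y-sm_\eps$ with $-(y-sm_{-\eps})$, and find
$$|\kappa_\eps-\kappa_{-\eps}|\leq C\eps k^{4\delta}(1+|y|+s\eps^2).$$
Since $|\kappa_\eps|\leq Ck^{3\delta/2}$, \eqref{Kb} follows from \eqref{Bb}.

Suppose now that $r<k^{1-3\delta}$, so that $|sm_t|\geq c\ell_k\geq c\rho k^{\delta/2}$ for large $k$. If $|y|\leq|sm_t|/2$, then $\kappa_t$ is smaller than any power of $1/k$, by Lemma \ref{four}. Otherwise the same is true of $B_t/\omega$, by \eqref{Bb}, while $|\kappa_t|\leq C\sqrt k$. This proves \eqref{Kb}.

By \eqref{as}, $k^{8\delta}{\cal E}(s_0,0)=O(k^{8\delta-1/60})$, and this exponent is negative. There are $O(k)$ values of $x$. Lemma \ref{azu} and the Borel--Cantelli lemma therefore show that $M_k-M_{s_0}\to0$ almost surely, uniformly in $x$.

It remains to evaluate $M_{s_0}$ and $M_k$. By Lemma \ref{four}, $(q^t_r)'(0)$, $(q_r^t)''$ and $e_r^t(0)$ are all $O(\rho^{-3})$. So $|\kappa_t(s_0,y)-\hat h(0)|\leq C(s_0^2+y^2)/k$, and by \eqref{as} and Step 1,
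$$M_{s_0}=\hat h(0)U_{s_0}(\eps)+O\big(\Xi_{s_0}/(k\eps)\big)=\hat h(0)U(\eps)+o(1).$$
In $M_k$, the terms with $t=-\eps$ involve $h(V(u)-km_{-\eps})$, whose argument is at least $c\ell_k-A$ on $\Omega_A$. As $h$ decays faster than any power and $\Xi_k\leq k^5$, their total contribution is $o(1)$. Dividing by $U(\eps)$, we obtain
$$\frac1{F(k,x)}\sum_{|u|=k}\e^{-\beta(V(u)-x)}h(V(u)-x)\to\int h\qquad\hbox{a.s., uniformly in }x.$$
We now apply \eqref{ext} to the functions $\e^{\beta y}f(y-a)$ with $|a|\leq1$. By \eqref{dict} and Step 1, $F(k,x+a)\sim\e^{\beta a}F(k,x)$. This proves \eqref{prof} for all real $x\in[\ell_k,\eta_0k]$. \QED

\subsection*{A.4 Proof of Proposition \ref{key}(ii) and (iii)}

From now on $t=0$, and we omit it from the notation. Let $x\leq\ell_k$. We reflect in a level $b\in[0,\frac32\ln k]$, to be chosen later so that $z=x-b\geq1$. Put
$$H_r(y)=q_r(y-z)-q_r(y+z),\qquad M_s=\sum_{|u|=s}\e^{-V(u)}H_{k-s}(V(u)-b).$$
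Since $H_{r+1}(y)=\E H_r(y+S_1)$, $(M_s)_{s\leq k}$ is a martingale. Its terminal value is
\begin{equation}\label{term}
M_k=\sum_{|u|=k}\e^{-V(u)}h(V(u)-x)-\sum_{|u|=k}\e^{-V(u)}h(V(u)-b+z).
\end{equation}

\noindent{\it Step 1: the kernel.} For every $d\geq0$,
\begin{equation}\label{H1}
|H_r^{(d)}(y)|\leq\frac{Cz(1+|y|)^{d+1}}{(\rho+z)^{2+d}},\qquad\hbox{and}\qquad|H_r^{(d)}(0)|\leq\frac{Cz}{(\rho+z)^{3+d}}\quad\hbox{if $d$ is even.}
\end{equation}
Indeed, if $\rho\geq z$, the first bound follows from the mean value theorem and Lemma \ref{four}, even without the factor $(1+|y|)^{d+1}$. If $\rho<z$ and $|y|\leq z/2$, use Lemma \ref{four} with $m=d+1$. If $\rho<z$ and $|y|>z/2$, use $|H_r^{(d)}|\leq C$. For even $d$ the Gaussian terms cancel at $y=0$, so $H_r^{(d)}(0)=e_r^{(d)}(-z)-e_r^{(d)}(z)$. The same argument, with $m=d+2$, gives the second bound.

By Taylor's formula, \eqref{H1} implies
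\begin{equation}\label{H2}
|H_r(y)|\leq\frac{Cz(1+|y|)^3}{(\rho+z)^3},\qquad|H_r(y)-H_r(0)-yH_r'(0)|\leq\frac{C(1+|y|)^5}{z^3}.
\end{equation}
Expanding $H_{r+1}(0)=\E H_r(S_1)$ and $H'_{r+1}(0)=\E H'_r(S_1)$, we also see that the increments in $r$ of $H_r(0)$ and $H'_r(0)$ are $O(z(\rho+z)^{-5})$. Therefore
\begin{equation}\label{H3}
\sup_r|H_r^{(d)}(0)|+\sum_{r\geq0}|H_{r+1}^{(d)}(0)-H_r^{(d)}(0)|\leq Cz^{-2}\qquad\hbox{for }d=0,1.
\end{equation}

\noindent{\it Step 2: up to generation $s_1$.} Let $r=k-s_0$, so that $z=o(\rho)$. Then $H_r(0)=O(zk^{-3/2})$, $\sup|H_r''|=O(zk^{-2})$, and
$$H_r'(0)=-2zq_r''(0)+O(z^2k^{-2})=\frac{2z}{\sigma^3\sqrt{2\pi}\,k^{3/2}}\big(\hat h(0)+o(1)\big).$$
Consequently,
$$M_{s_0}=H_r(0)W_{s_0}+H_r'(0)(D_{s_0}-bW_{s_0})+O\big(zk^{-2}(1+b^2)\Xi_{s_0}\big).$$
By \eqref{as}, $(1+b)W_{s_0}\to0$ and $\Xi_{s_0}=O(k^{1/4})$. For $s\leq s_1$, \eqref{H2} gives
$$|\e^{-y}H_{k-s}(y-b)|\leq Czk^{-3/2}(\ln k)^3\omega(y).$$
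Since ${\cal E}(s_0,0)=O(k^{-1/60})$, Lemma \ref{azu} and the Borel--Cantelli lemma show that $M_{s_1}-M_{s_0}=o(zk^{-3/2})$. Thus
\begin{equation}\label{early}
M_{s_1}=\frac{2z}{\sigma^3\sqrt{2\pi}\,k^{3/2}}\Big(D\int h+o(1)\Big)\qquad\hbox{a.s.,}
\end{equation}
uniformly over any deterministic family containing $O(k)$ pairs $(x,b)$ for each $k$.

\vskip 2mm
\noindent{\it Step 3: proof of} (iii). Take $b=\frac32\ln k$, and assume that $z\to\infty$. By \eqref{H2}, the increments of $M$ after generation $s_1$ satisfy the hypothesis of Lemma \ref{azu} with
$$a_s=Czk^{-3/2}(k-s+z^2)^{-3/2}.$$
Since $\omega^2\leq C(\omega_0+\omega_0^{5/2})$, we have $Q_s(b)\leq C(Y_s+Y_s^{5/2})$ for $k/4\leq s\leq k$. Lemma \ref{ener}(ii) then gives $\E(Q_s(b)^{3/8};\Omega_A)\leq C$, so
$$\E\Big(\Big(\sum_{s_1<s\leq k}(k-s+z^2)^{-3}Q_{s-1}(b)\Big)^{3/8};\ \Omega_A\Big)\leq C\sum_{r\geq0}(r+z^2)^{-9/8}\to0.$$
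By Lemma \ref{azu}, $M_k-M_{s_1}=o(zk^{-3/2})$ in probability. Since $|h(y+z)|\leq C(1+y^+)^{-3}$, the second sum in \eqref{term} is at most $Ck^{-3/2}Y_k$ in absolute value, and this too is $o(zk^{-3/2})$ in probability. So the first sum in \eqref{term} satisfies \eqref{early} in probability. We pass to almost surely convergent subsequences and apply \eqref{ext} to $\e^yf(y)$. In view of \eqref{Fas}, this proves the first claim of (iii).

If instead $x-b$ is bounded from above, then $Z_{k,x}(f)\leq CY_k$, which is tight by Lemma \ref{ener}(ii).

\vskip 2mm
\noindent{\it Step 4: proof of} (ii). Replacing $\lambda_i$ by $\lambda_i\wedge i^2$ only strengthens the statement, so we assume that $\lambda_i\leq i^2$. Take
$$b=b_i=\tfrac12\ln2^i-\ln\lambda_i,$$
which lies in $[0,\frac12\ln k]$ for large $i$, and let $x\in[2\ln k,\ell_k]$ be an integer. Then $z\geq\frac34x\geq\ln k$. Write ${\cal E}_i={\cal E}(2^{i-1},b_i)$. Since $\sum\e^{b_i}2^{-i/2}=\sum1/\lambda_i<\infty$, Lemmas \ref{mom}(i) and \ref{ener}(i) show that
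\begin{equation}\label{sum}
\sum_i\big(1\wedge{\cal E}_i+\e^{b_i}W_{2^{i-1}}\big)<\infty\qquad\hbox{a.s.}
\end{equation}
For $2^{i-1}\leq s\leq2^{i+1}$, consider the martingales $X_s=\e^{b_i}W_s$ and $X'_s=\e^{b_i}(D_s-b_iW_s)$, and put
$$O_i=\max_s\big(|X_s-X_{2^{i-1}}|+|X'_s-X'_{2^{i-1}}|\big).$$
By Lemma \ref{azu}, the conditional variances of their increments add up to at most $C{\cal E}_i$. For indices $i$ of a given parity the time intervals do not overlap, so the increments of $X$, or of $X'$, can be concatenated into a single martingale. By \eqref{sum}, its predictable quadratic variation is almost surely finite, and hence it converges. It follows that $O_i\to0$ and $\max_sX_s\to0$ almost surely.

Now let $\Phi_s(y+b)=\e^{-y}\big(H_{k-s}(y)-H_{k-s}(0)-yH'_{k-s}(0)\big)$. By linearity,
$$\e^b(M_k-M_{s_1})=\sum_{s_1<s\leq k}\Big(H_{k-s}(0)(X_s-X_{s-1})+H'_{k-s}(0)(X'_s-X'_{s-1})+I_s(\Phi_s)\Big).$$
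By Abel summation and \eqref{H3}, the first two terms contribute at most $Cz^{-2}O_i$ in absolute value, simultaneously for all $k\in[2^i,2^{i+1}[$ and all $x$. By \eqref{H2}, $|\Phi_s|\leq Cz^{-3}\omega(\cdot-b)$. So for every $\xi>0$,
$$\P\Big(\Big|\sum_{s_1<s\leq k}I_s(\Phi_s)\Big|\geq\xi z^{-2},\ {\cal E}_i\leq1\Big)\leq2\e^{-c\xi^2z^2}\leq2\e^{-c\xi^2\ln^2k},$$
which is summable over $k$ and $x$. Hence $M_k-M_{s_1}=o(\e^{-b}z^{-2})$ almost surely, uniformly in $x$.

Finally, ${\cal E}_i<1$ forces $V(u)>b$ for all $|u|=k$. The second sum in \eqref{term} is then $O(z^{-2}W_k)=o(\e^{-b}z^{-2})$. Together with \eqref{early}, this gives, almost surely and uniformly in $x$,
$$\sum_{|u|=k}\e^{-V(u)}h(V(u)-x)=\frac{2z}{\sigma^3\sqrt{2\pi}\,k^{3/2}}\Big(D\int h+o(1)\Big)+o\big(\lambda_ik^{-1/2}x^{-2}\big).$$
Since $\e^yf(y-a)\leq Ch_0(y)$ for $|a|\leq1$, the choice $h=h_0$ proves the upper bound in (ii) for all real $x\in[3\ln k,\ell_k]$. If $x^3\geq ck\lambda_i$, then $z\sim x$ and the last error term is $o(xk^{-3/2})$. In that range, \eqref{prof} follows from \eqref{Fas} and from \eqref{ext} applied to the functions $\e^yf(y-a)$. \QED

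\end{document}
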